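# Locally trivial deformations of Calabi–Yau varieties: a Hodge-theoretic criterion and Murphy's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakker, Guenancia and Lehn asked whether the Bogomolov–Tian–Todorov theorem holds for locally trivial deformations of klt Calabi–Yau varieties. We show that it fails in every dimension at least three, already for threefolds with $A_2$ points and for nodal varieties of dimension at least four. In fact, every singularity defined over $\mathbb Q$ occurs, up to a smooth factor, as the locally trivial deformation space of a nodal Calabi–Yau variety. In the positive direction, we prove unobstructedness whenever one local Hodge-theoretic invariant vanishes.

## 1. Introduction

We work over $\mathbb C$, in the analytic topology. A deformation of a compact complex space $X$ is *locally trivial* if it induces the trivial deformation of every germ $(X,x)$. These deformations form a closed subspace $\mathrm{Def}^{\rm lt}(X)$ of the Kuranishi space $\mathrm{Def}(X)$ [FK]. They are the deformations used to prove the decomposition theorem for singular Kähler Calabi–Yau spaces. In that work, Bakker, Guenancia and Lehn raised the following question [BGL, Introduction]; see also [GS].

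**Question.** Let $X$ be a compact Kähler space with klt singularities and numerically trivial canonical class. Is $\mathrm{Def}^{\rm lt}(X)$ smooth?

### Previous results

The answer is yes in the following cases.

- $X$ is smooth (Bogomolov, Tian, Todorov; see [R], [Ka]).
- $X$ has quotient singularities, or has toroidal singularities, or satisfies $H^2(X,T_X)=0$ (Graf–Schwald [GS]). This covers surfaces and nodal threefolds.
- $X$ is a primitive symplectic variety (Bakker–Lehn [BL]).

More is known about the full space $\mathrm{Def}(X)$. It can be singular [G]. It is smooth if $\omega_X\cong\mathcal O_X$, $H^1(\mathcal O_X)=0$, and the singularities are isolated Du Bois local complete intersections. This is due to Friedman [F], following Kawamata, Ran, Tian, Namikawa, Friedman–Laza and Imagi. It does not decide the smoothness of the subspace $\mathrm{Def}^{\rm lt}(X)$.

### New results

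We start from the key idea of Friedman and Laza [FL1, Theorem 2.1], [FL2]. They identify vector fields with $(n-1)$-forms and compare these with logarithmic forms on a log resolution $\pi:\widehat X\to X$ with exceptional divisor $E$. This singles out the sheaf
$$\mathcal B_X=R^1\pi_*\Omega^{n-1}_{\widehat X}(\log E)(-E).$$
For isolated singularities, they apply Hodge theory to the quotient of $T^1_X$ by the image of $\mathcal B_X$ to construct first order smoothings. We show that $\mathcal B_X$ itself governs the obstructions to keeping the singularities fixed.

**Theorem 1.** *Let $X$ be a normal compact Kähler space with canonical singularities and $\omega_X\cong\mathcal O_X$. If $H^0(X,\mathcal B_X)=0$, then $\mathrm{Def}^{\rm lt}(X)$ is smooth.*

A *node* is an ordinary double point. The sheaf $\mathcal B_X$ vanishes at a threefold node. It has length one at a threefold $A_2$ point and at a node of dimension at least four (see §2). The answer to the Question is negative in both of these cases.

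Call two germs *smoothly equivalent* if they become isomorphic after taking products with smooth germs.

**Theorem 2.**

1. *There is a double cover $X\to\mathbb P^3$, branched along an octic, whose singularities are $14$ points of type $A_2$, such that $\mathrm{Def}^{\rm lt}(X)$ is smoothly equivalent to $\{t_1^2+t_2^2+t_3^2+t_4^2=0\}$.*
2. *For every $n\ge4$ there is a hypersurface $X\subset\mathbb P^{n+1}$ of degree $n+2$, whose singularities are $4(n+1)$ nodes, such that $\mathrm{Def}^{\rm lt}(X)$ is not smooth.*

**Theorem 3.** *For every smooth projective surface $S$ with ample canonical bundle, there is a nodal anticanonical hypersurface $X$ in a product of two projective spaces such that $\mathrm{Def}^{\rm lt}(X)$ is smoothly equivalent to $\mathrm{Def}(S)$.*

*Consequently, every germ $(T,0)\subset(\mathbb C^N,0)$ defined by polynomials with rational coefficients is smoothly equivalent to $\mathrm{Def}^{\rm lt}(X)$ for such an $X$.*

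The varieties in Theorems 2 and 3 are projective, terminal and locally factorial. They satisfy $\omega_X\cong\mathcal O_X$ and $H^i(\mathcal O_X)=0$ for $0<i<\dim X$, and $\mathrm{Def}(X)$ is smooth. Nevertheless $\mathrm{Def}^{\rm lt}(X)$ can be generically nonreduced or have arbitrarily many components. In Theorem 3, the dimension of $X$ depends on $T$.

**Related ideas.** Obstructed equisingular families of hypersurfaces go back to Wahl [W], and Vakil [V] proved Murphy's law for plane curves with nodes and cusps. Our equations in §4 are modelled on Kloosterman's surfaces $f_1f_2+f_3^2f_4=0$ [Kl].

Gourevitch and Gourevitch [GG] make second order calculations for degree $d$ hypersurfaces in $\mathbb P^N$ with one singular point $\sum x_i^{\alpha_i}=0$, where $\sum\alpha_i=d+2N+1$. That range meets the Calabi–Yau range, so a counterexample with a much more degenerate singular point can probably be extracted from their work. To our knowledge this connection has not been made, and Theorems 1–3 are new.

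## 2. Proof of Theorem 1

Let $n=\dim X$. Choose a functorial log resolution $\pi:\widehat X\to X$, with $E=\pi^{-1}(X_{\rm sing})_{\rm red}$. The manifold $\widehat X$ is Kähler. Local flows lift to $\widehat X$, so $T_X=\pi_*T_{\widehat X}(-\log E)$. Put
$$\mathcal F^p=\Omega^p_{\widehat X}(\log E)(-E).$$

We use a theorem of Kebekus and Schnell [KS, Theorem 1.6]: if $n$-forms on $X_{\rm reg}$ extend locally to $\widehat X$, then $(n-1)$-forms extend to sections of $\mathcal F^{n-1}$. This applies because $X$ is canonical. Contraction with a generator $\sigma$ of $\omega_X$ therefore gives $T_X\cong\pi_*\mathcal F^{n-1}$. The Leray spectral sequence yields an exact sequence
$$H^0(X,\mathcal B_X)\longrightarrow H^2(X,T_X)\xrightarrow{\ \rho\ }H^2(\widehat X,\mathcal F^{n-1}).$$
Theorem 1 thus follows from the next statement, which we prove by the $T^1$-lifting method of [R], [Ka].

**Proposition 2.1.** *If $\rho$ is injective, then $\mathrm{Def}^{\rm lt}(X)$ is smooth.*

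*Proof.* Let $X_m$ be a locally trivial deformation over $A_m=\mathbb C[t]/(t^{m+1})$. On a Stein cover, it is glued from products by a cocycle $\theta_{ij}=\exp\xi_{ij}$, where the $\xi_{ij}$ are sections of $T_X\otimes tA_m$. The same cocycle defines a locally trivial deformation $(\widehat X_m,E_m)$ of $(\widehat X,E)$. Let $\mathcal F^p_m$ be the relative version of $\mathcal F^p$.

*Step 1: Hodge theory.* We use Deligne's length argument [D1, §5]. The complex $\mathcal F_m^\bullet$ resolves the extension by zero of the constant sheaf $A_m$ on $X_{\rm reg}$. Hence
$$(m+1)\,h^i_c(X_{\rm reg})\le\sum_{p+q=i}\dim H^q(\mathcal F_m^p)\le(m+1)\sum_{p+q=i}h^q(\mathcal F^p).$$
The two ends are equal, by the degeneration of the logarithmic Hodge–de Rham spectral sequence [D2] and duality. So $\dim H^q(\mathcal F^p_m)=(m+1)h^q(\mathcal F^p)$ for all $p,q$. Consequently
$$H^q(\mathcal F^p_m)\to H^q(\mathcal F^p)\ \text{ is surjective},\qquad t^m:H^q(\mathcal F^p)\to H^q(\mathcal F^p_m)\ \text{ is injective}.$$

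Since $\mathcal F^n=\omega_{\widehat X}$, the form $\sigma$ lifts to a generator of $\omega_{X_m/A_m}$. By local triviality, contraction with this lift gives $T_{X_m/A_m}\cong\pi_*\mathcal F_m^{n-1}$. The composite
$$H^2(T_X)\xrightarrow{\ t^m\ }H^2(T_{X_m/A_m})\longrightarrow H^2(\mathcal F_m^{n-1})$$
equals $t^m\circ\rho$. Therefore its first arrow is injective.

*Step 2: the obstruction.* Lift the $\theta_{ij}$ to automorphisms $\tilde\theta_{ij}$ over $A_{m+1}$, and write
$$\tilde\theta_{ij}\tilde\theta_{jk}=\tilde\theta_{ik}+t^{m+1}o_{ijk}.$$
The class $[o]\in H^2(T_X)$ is the obstruction to a locally trivial extension of $X_m$. Put $\kappa_{ij}=(\partial_t\tilde\theta_{ij})\theta_{ij}^{-1}$, a derivation over $A_m$. Differentiating the displayed identity gives
$$\kappa_{ij}+\theta_{ij}\kappa_{jk}\theta_{ij}^{-1}-\kappa_{ik}=(m+1)\,t^m o_{ijk}.$$
Thus $t^m[o]=0$ in $H^2(T_{X_m/A_m})$, and Step 1 gives $[o]=0$.

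Every Zariski tangent vector of $\mathrm{Def}^{\rm lt}(X)$ is therefore tangent to a formal arc. Embed this germ in its tangent space. The leading form of any nonzero equation would vanish on all tangent vectors, which is impossible. So the germ is smooth. ∎

**Remarks.**

(a) Suppose that $X$ is klt with torsion canonical class, and that its index one cover $X'$ satisfies the hypothesis of Proposition 2.1. Then $\mathrm{Def}^{\rm lt}(X)$ is smooth. Indeed, the gluing cocycles lift to $X'$, and $H^2(T_X)$ is the invariant part of $H^2(T_{X'})$.

(b) Since $\dim X_{\rm sing}\le n-2$, the sheaf $\mathcal B_X$ is the first cohomology sheaf of the Du Bois complex $\underline\Omega_X^{n-1}$. It vanishes for quotient and toroidal singularities [DB], [GNPP]. It also vanishes for anticanonical cones over Fano manifolds satisfying Bott vanishing, such as the quintic del Pezzo surface [T].

(c) Consider an isolated rational hypersurface singularity that is weighted homogeneous of degree $d$ with weights $a_i$. Then $\mathcal B_X$ is the part of $T^1_X$ of weight greater than $d-\sum a_i$ [FL2, §3]. This gives the lengths quoted in the introduction. They are not used in the proofs below.

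## 3. Locally trivial deformations of hypersurfaces

A *small extension* is a surjection $A'\to A$ of Artin local $\mathbb C$-algebras with one-dimensional kernel $\mathbb C\epsilon$.

**Lemma 3.1.** *Let $f$ define a reduced hypersurface germ, with Tjurina ideal $\mathcal J=(f,\partial f)$. Let $A'\to A$ be a small extension, and let $f'$ be a lift of $f$ over $A'$ that defines a trivial deformation. Then $f'+\epsilon g$ defines a trivial deformation if and only if $g\in\mathcal J$.*

*Proof.* The two equations define liftings of the same deformation over $A$. Their difference is the class of $g$ in $T^1=\mathcal O/\mathcal J$. So they are isomorphic as liftings exactly when $g\in\mathcal J$.

If both are trivial, an isomorphism between them restricts to an automorphism of the trivial deformation over $A$. This automorphism is the exponential of a derivation, so it lifts to $A'$. Correcting by the lift gives an isomorphism of liftings. ∎

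Let $Y$ be $\mathbb P(1,1,1,1,4)$, or a projective space or product of two projective spaces with $\dim Y\ge4$. Put $L=\omega_Y^{-1}$. Let $X=\{F=0\}\in|L|$ have isolated singularities and lie in the smooth locus of $Y$.

The Euler sequence gives $H^1(X,T_Y|_X)=0$. Also $H^0(Y,L)\to H^0(X,L)$ is surjective. Hence $H^0(Y,L)$ surjects onto $\mathrm{Ext}^1(\Omega^1_X,\mathcal O_X)$. It follows that $\mathrm{Def}(X)$ is smooth and that $(H^0(Y,L),F)\to\mathrm{Def}(X)$ is a submersion.

Let $\mathcal V$ be the inverse image of $\mathrm{Def}^{\rm lt}(X)$ under this submersion. Then
$$\mathcal V\to\mathrm{Def}^{\rm lt}(X)\ \text{ is smooth.}\tag{3.1}$$
The germ $\mathcal V$ is the zero fibre of a classifying map to the product of the miniversal bases of the singular points. Its tangent space is $H^0(Y,\mathcal J\otimes L)$.

For a double cover $w^2=F$ of $\mathbb P^3$, the same statements hold when only the octic $F$ is varied, because one can complete the square in $w$.

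## 4. Proof of Theorem 2

### 4.1. A threefold with fourteen $A_2$ points

Use coordinates $x_0,x_1,x_2,y$ on $\mathbb P^3$. Let $Q(x)$ and $R(x)$ define smooth conics that meet transversally. Let $P(x,y)$ be a general form of degree $7$. Put
$$F=yP+Q^3R,\qquad X=\{w^2=F\}\subset\mathbb P(1,1,1,1,4).$$

By Bertini's theorem, the octic $F=0$ is smooth where $y\ne0$. Its singular points on $y=0$ are the $14$ points of $Z=\{y=P=Q=0\}$. At each of them, $(y,P,Q)$ are local coordinates and $R$ is a unit. So $X$ has exactly $14$ singular points, all of type $A_2$, and the Tjurina ideal of $F$ is $(y,P,Q^2)$.

*The germ $\mathcal V$ has one essential equation.* It is defined by $28$ equations in the space of octics. Its tangent space is the degree $8$ part $(y,P,Q^2)_8$ of the complete intersection ideal, which has codimension $45-3-15=27$. Hence
$$\mathcal V=\{\phi=0\}\subset M,$$
where $M$ is smooth, $T_FM=(y,P,Q^2)_8$, and $\phi$ vanishes to order at least two. A tangent vector extends to second order in $\mathcal V$ exactly when the quadratic part $\phi_2$ of $\phi$ vanishes on it.

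*The rank of $\phi_2$ is at least four.* Consider the tangent vector $Q^2a$, where $a$ is a quartic form. For any octic $h$ we have, near $Z$ and modulo $t^3$,
$$F+tQ^2a+t^2h=yP+R\Big(Q+\frac{ta}{3R}\Big)^3+t^2\Big(h-\frac{a^2Q}{3R}\Big).$$
The first two terms on the right define a trivial deformation. By Lemma 3.1, the vector $Q^2a$ extends to second order exactly when some octic $h$ satisfies
$$h\equiv \frac{a^2Q}{3R}\pmod{(y,P,Q^2)}\quad\text{at every point of }Z.$$

Such an $h$ vanishes on $Z$, so $h\equiv Qb$ modulo $(y,P)$ for a sextic $b$. The condition then says that $a^2-3Rb$ vanishes on $Z$. Therefore
$$\phi_2(Q^2a)=0\iff a^2=0\ \text{ in }\ G=\mathbb C[x_0,x_1,x_2,y]/(y,P,Q,R).$$

The ring $G$ is an Artinian complete intersection of type $(1,7,2,2)$. Its socle degree is $8$, and $\dim G_4=4$. By Gorenstein duality, the quadratic form $G_4\to G_8\cong\mathbb C$, $a\mapsto a^2$, is nondegenerate. So $\phi_2$ has rank at least four. By the splitting lemma,
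$$\phi=t_1^2+t_2^2+t_3^2+t_4^2+\psi(s)$$
in suitable coordinates $(t_1,\dots,t_4,s)$ on $M$.

*The function $\psi$ is zero.* Consider the map
$$\Phi(y',P',Q',R')=y'P'+Q'^3R'$$
on quadruples of forms of degrees $(1,7,2,2)$ near $(y,P,Q,R)$. Each image point has $14$ points of type $A_2$ and lies in $\mathcal V$. The count above shows that the tangent space of $\mathcal V$ there again has codimension $27$. So $\phi$ and $d\phi$ vanish on the image of $\Phi$. In particular, $\Phi$ maps into $\{t_1=\dots=t_4=0\}$.

The image of $d\Phi$ is $(y,P,Q^2R,Q^3)_8$. Multiplication by $Q^2$ maps $G_4$ onto the quotient of $T_FM$ by this image, so the image has codimension at most four. Thus $\Phi$ is a submersion onto $\{t_1=\dots=t_4=0\}$. Since $\phi\circ\Phi=0$, we get $\psi=0$. Now (3.1) proves part 1. ∎

### 4.2. Nodal hypersurfaces of dimension $n\ge4$

Put $d=n+2$, and use coordinates $x_0,x_1,x_2,y_1,\dots,y_{n-1}$ on $\mathbb P^{n+1}$. Choose general forms $P(x)$ and $Q(x)$ of degrees $d-1$ and $4$. In the plane $\Pi=\{y=0\}$ they meet transversally in a set $Z$ of $4(d-1)$ points, all with $x_0\ne0$. Moreover $P(0,0,1)\ne0$.

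Let $H$ be a general form of degree $d$ in the ideal $(y_1,\dots,y_{n-1})^3$. Define $X=\{F=0\}$ by
$$F=y_1P+\big(y_2x_0^{d-5}+y_3x_1^{d-5}\big)Q+x_0^{d-2}\sum_{j=3}^{n-1}y_j^2+H.$$

By Bertini's theorem, $X$ is smooth outside $\Pi$. On $\Pi$ its singular locus is $\{P=x_0^{d-5}Q=x_1^{d-5}Q=0\}=Z$.

Work in the chart $x_0=1$, and put $y_2'=y_2+y_3x_1^{d-5}$. At each $p\in Z$, the functions $P,Q,y_1,y_2',y_3,\dots,y_{n-1}$ are local coordinates, and
$$F=y_1P+y_2'Q+\sum_{j\ge3}y_j^2+(\text{terms of order at least }3).$$
So every point of $Z$ is a node.

Let $J=\partial(P,Q)/\partial(x_1,x_2)$. For a polynomial $h(x_1,x_2)$, put
$$\lambda(h)=\sum_{p\in Z}\frac{h(p)}{J(p)}.$$
The Euler–Jacobi theorem says that $\lambda(h)=0$ whenever $\deg h\le\deg P+\deg Q-3=d$. On the other hand, $\lambda(J)=|Z|\neq0$ and $\deg J\le d+1\le2(d-1)$. Polynomials of degree at most $2(d-1)$ are spanned by squares of polynomials of degree at most $d-1$. So there is a polynomial $a(x_1,x_2)$ with
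$$\deg a\le d-1,\qquad\lambda(a^2)\ne0.$$

The first order deformation $F+2ty_3a$ is locally trivial, because $y_3a$ vanishes on $Z$. Suppose it has a locally trivial extension
$$F_t=F+2ty_3a+t^2h\pmod{t^3},\qquad\deg h\le d.$$
Then through each $p\in Z$ there is a section along which $F_t$ and its first partial derivatives in the local coordinates vanish.

The vanishing of the derivatives forces $y_3=-ta(p)$ modulo $t^2$ on this section, with all other local coordinates zero modulo $t^2$. The value of $F_t$ on the section is then $t^2\big(h(p)-a(p)^2\big)$. So $h=a^2$ on $Z$, and
$$\lambda(a^2)=\lambda(h|_\Pi)=0,$$
a contradiction. Thus $\mathcal V$ is not smooth, and (3.1) proves part 2. ∎

## 5. Proof of Theorem 3

We force $X$ to contain a subvariety $W$ of half the ambient dimension, which creates nodes. We then show that every deformation preserving the nodes carries $W$ along.

### The construction

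Embed $S\subset\mathbb P^r$ by a sufficiently high power of $\omega_S$. We may assume that $r\ge6$, that $S$ is projectively normal, and that
$$H^i(S,\mathcal O_S(j))=0\qquad(i,j\ge1).\tag{5.1}$$
Then $I_S$ is $4$-regular. In particular, $I_S(r+1)$ is globally generated and has vanishing $H^1$. Put
$$m=r-4,\qquad k=r-2,\qquad Y=\mathbb P^r\times\mathbb P^m,\qquad W=S\times\mathbb P^m.$$

The subvariety $W$ has dimension $k$ and codimension $k$. Its normal bundle $\mathcal N$ is the pullback of the normal bundle $N_S$ of $S$. With $L=\omega_Y^{-1}=\mathcal O(r+1,m+1)$, the sheaf $I_W\otimes L$ is globally generated, and
$$H^1(Y,I_W\otimes L)=0.\tag{5.2}$$

Let $F\in H^0(I_W\otimes L)$ be general, and let $X=\{F=0\}$. By Bertini's theorem, $X$ is smooth outside $W$. Its singular locus on $W$ is the zero scheme $Z$ of
$$dF\in H^0(W,\mathcal N^\vee\otimes L).$$
This is a general member of a generating space of sections of a rank $k$ bundle on a smooth $k$-fold. So $Z$ is finite and reduced.

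Near $p\in Z$, choose equations $u_1,\dots,u_k$ for $W$ and write
$$F=u_1a_1+\dots+u_ka_k.\tag{5.3}$$
Since $Z$ is reduced, $(u_1,\dots,u_k,a_1,\dots,a_k)$ are local coordinates on $Y$. Hence $X$ is nodal, and its Tjurina ideal is $I_Z$.

### A vanishing lemma

**Lemma 5.1.** *The sheaf $\mathcal R=\ker(dF:\mathcal N\to L|_W)$ satisfies $H^1(W,\mathcal R)=0$.*

*Proof.* The Koszul complex of $dF$ gives a resolution
$$0\to\mathcal C_k\to\dots\to\mathcal C_2\to\mathcal R\to0,\qquad\mathcal C_j=\wedge^j\mathcal N\otimes L^{1-j}.$$
It suffices to show that $H^{j-1}(\mathcal C_j)=0$ for $2\le j\le k$. A negative line bundle on $\mathbb P^m$ has cohomology only in degree $m$. By the Künneth formula, it therefore suffices to show that
$$H^{j-1-m}\Big(S,\ \wedge^jN_S\otimes\mathcal O_S\big((1-j)(r+1)\big)\Big)=0.$$
Since $m=k-2$, only $j=k$ and $j=k-1$ need checking. Recall that $\det N_S=\omega_S(r+1)$.

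For $j=k$, the group is $H^1\big(\omega_S(-(k-2)(r+1))\big)$. It vanishes by Serre duality and (5.1).

For $j=k-1$, the group is $H^0\big(N_S^\vee\otimes\omega_S(-(k-3)(r+1))\big)$. We have $N_S^\vee\subset\mathcal O_S(-1)^{\oplus(r+1)}$. Also $H^0(\omega_S(-i))=0$ for $i\ge1$, by Serre duality and (5.1). So this group vanishes too. ∎

### Comparison of deformation functors

Let $\mathcal H$ be the local Hilbert functor of $W\subset Y$. Let $\mathcal P(A)$ be the set of pairs $(W_A,F_A)$, where $W_A\in\mathcal H(A)$ and $F_A\in H^0(L)\otimes A$ is a lift of $F$ that vanishes on $W_A$.

For such a pair, $F_A$ locally has the form (5.3), with the $u_i$ now equations of $W_A$. At a point of $Z$, the $u_i$ and $a_i$ are relative coordinates. So $F_A$ defines a locally trivial deformation, and we obtain morphisms
$$\mathcal H\longleftarrow\mathcal P\longrightarrow\mathcal V.$$
Fix a small extension $A'\to A$ and a pair $(W_A,F_A)\in\mathcal P(A)$.

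*Step 1: $\mathcal P\to\mathcal V$ is smooth.* Let $F'\in\mathcal V(A')$ lift $F_A$. Near a point of $W$, write $F_A=\sum u_ia_i$, and choose lifts $u_i',a_i'$ over $A'$. The equation $\sum u_i'a_i'$ defines a locally trivial deformation. By Lemma 3.1,
$$F'=\sum u_i'a_i'+\epsilon g\qquad\text{with }g\in I_Z.$$

The local liftings of $W_A$ are the subspaces $\{u_i'+\epsilon\nu_i=0\}$, where $\nu$ is a local section of $\mathcal N$. Such a lifting lies in $\{F'=0\}$ exactly when
$$\sum\nu_i\,a_i|_W=g|_W.$$
This equation is locally solvable, because the $a_i|_W$ generate the ideal of $Z$ in $W$. Hence the liftings of $W_A$ inside $\{F'=0\}$ form a torsor under $\mathcal R$. By Lemma 5.1, a global lifting exists.

*Step 2: $\mathcal P\to\mathcal H$ is smooth.* Let $W'\in\mathcal H(A')$ lift $W_A$. Lifts of $F_A$ that vanish on $W'$ exist locally, and they form a torsor under $I_W\otimes L$. By (5.2), a global lift exists.

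*Step 3: $\mathcal H$ is the local Hilbert functor of $S\subset\mathbb P^r$.* The morphism $S_A\mapsto S_A\times\mathbb P^m$ induces the pullback isomorphisms $H^i(S,N_S)\cong H^i(W,\mathcal N)$ on tangent spaces ($i=0$) and obstruction spaces ($i=1$). It is therefore an isomorphism of these prorepresentable functors.

*Step 4: this Hilbert functor is smooth over the deformation functor of $S$.* Let $S_A\subset\mathbb P^r_A$ be an embedded deformation, and let $S'$ be an abstract lifting over $A'$. Write $\mathcal O_S(1)=\omega_S^{\otimes e}$.

The bundle $\mathcal O_{S_A}(1)\otimes\omega_{S_A/A}^{-e}$ deforms the trivial bundle. So it is the exponential of a class in $H^1(\mathfrak m_A\mathcal O_{S_A})$. This class lifts to $S'$, because $H^1(\mathcal O_{S'})$ is free over $A'$ and commutes with base change [D1, Théorème 5.5]. Thus $\mathcal O_{S_A}(1)$ lifts to $S'$. Its sections lift by (5.1), and they embed $S'$ in $\mathbb P^r_{A'}$.

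Together with (3.1), these steps give smooth morphisms
$$\mathrm{Def}(S)\longleftarrow\mathcal H\longleftarrow\mathcal P\longrightarrow\mathcal V\longrightarrow\mathrm{Def}^{\rm lt}(X)$$
of formal germs. Formally isomorphic analytic germs are isomorphic, by Artin approximation. So the two ends are smoothly equivalent, which proves the first assertion.

Vakil [V, Main Theorem 1.1] proved that every singularity type of finite type over $\mathbb Z$ occurs, up to smooth equivalence, on the versal deformation space of a smooth projective surface with very ample canonical bundle. Applying the first assertion to these surfaces proves the second. ∎

## References

- [BGL] B. Bakker, H. Guenancia, C. Lehn, *Algebraic approximation and the decomposition theorem for Kähler Calabi–Yau varieties*, Invent. Math. 228 (2022).
- [BL] B. Bakker, C. Lehn, *The global moduli theory of symplectic varieties*, J. Reine Angew. Math. 790 (2022).
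- [D1] P. Deligne, *Théorème de Lefschetz et critères de dégénérescence de suites spectrales*, Publ. Math. IHÉS 35 (1968).
- [D2] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).
- [DB] P. Du Bois, *Complexe de de Rham filtré d'une variété singulière*, Bull. Soc. Math. France 109 (1981).
- [F] R. Friedman, *Unobstructed deformations for singular Calabi–Yau varieties*, arXiv preprint (2025).
- [FK] H. Flenner, S. Kosarew, *On locally trivial deformations*, Publ. RIMS 23 (1987).
- [FL1] R. Friedman, R. Laza, *Deformations of Calabi–Yau varieties with isolated log canonical singularities*, arXiv preprint (2023).
- [FL2] R. Friedman, R. Laza, *Deformations of singular Fano and Calabi–Yau varieties*, arXiv preprint (2022).
- [G] M. Gross, *The deformation space of Calabi–Yau $n$-folds with canonical singularities can be obstructed*, in Mirror Symmetry II, AMS/IP (1997).
- [GG] A. Gourevitch, D. Gourevitch, *Geometry of obstructed equisingular families of projective hypersurfaces*, J. Pure Appl. Algebra 213 (2009).
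- [GNPP] F. Guillén, V. Navarro Aznar, P. Pascual-Gainza, F. Puerta, *Hyperrésolutions cubiques et descente cohomologique*, Lecture Notes in Math. 1335 (1988).
- [GS] P. Graf, M. Schwald, *The Kodaira problem for Kähler spaces with vanishing first Chern class*, Forum Math. Sigma 9 (2021).
- [Ka] Y. Kawamata, *Unobstructed deformations: a remark on a paper of Z. Ran*, J. Algebraic Geom. 1 (1992).
- [Kl] R. Kloosterman, *Nodal surfaces with obstructed deformations*, Geom. Dedicata 190 (2017).
- [KS] S. Kebekus, C. Schnell, *Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities*, J. Amer. Math. Soc. 34 (2021).
- [R] Z. Ran, *Deformations of manifolds with torsion or negative canonical bundle*, J. Algebraic Geom. 1 (1992).
- [T] B. Totaro, *Bott vanishing for algebraic surfaces*, Trans. Amer. Math. Soc. 373 (2020).
- [V] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006).
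- [W] J. Wahl, *Deformations of plane curves with nodes and cusps*, Amer. J. Math. 96 (1974).
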